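\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\a{\alpha}
\def\de{\delta}
\def\e{\epsilon}
\def\tL{\tilde L}
\def\tst{\tilde *}
\def\cD{\mathcal D}
\def\cA{\mathcal A}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cR{\mathcal R}
\def\fg{\mathfrak g_E}
\def\WS{W\setminus\Sigma}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Singular Connections and Hardy's Inequality]{Singular Connections on Manifolds with Cylindrical Ends and Hardy's Inequality.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction.}

This paper gives a short proof of the main theorem of G\'erard's thesis \cite[theorem 3.17]{G}. It concerns anti-self-dual (ASD) connections which are singular along a surface in a four-manifold with cylindrical ends. For a generic metric they form a smooth manifold, whose dimension is a Fredholm index minus the number of abelian limits. We begin with the origin of the theorem and its known proof, and then go through our argument.

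Floer's homology \cite{Fl} is built from moduli spaces of ASD connections with flat limits. To define it for knots, one uses the connections of Kronheimer and Mrowka \cite{KM1}, whose holonomy around a surface is prescribed by a number $\a\in(0,\frac12)$. Those authors obtained the Fredholm theory on closed manifolds by way of orbifolds. G\'erard treated cylindrical ends, for every real $\a$ and for a metric which is smooth across the surface. His proof uses their Fredholm theorem, Mazzeo's calculus of edge operators \cite{Ma} and an extension of it to $L^p$, computations of indicial roots and Bessel operators, operator-valued Fourier multipliers, and the patching of parametrices. Later work such as \cite{KM3,Im} poses the ASD equation itself in an orbifold metric. For the smooth metric we know of no proof other than G\'erard's. Ours uses none of the tools just listed, and no result of \cite{G}.

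Section 1 contains all the analysis near the surface. Following \cite{G}, we fix the gauge with the help of an auxiliary cone metric. When the cone is sharp, the holonomy produces a Hardy inequality with constant larger than $1$. This alone determines the domain of $d+d^*$. Hardy inequalities coming from holonomy are well known \cite{KM1,LW}, and we use ours in the manner of Agmon \cite{Ag}. Comparable descriptions of the domain on spaces with edges are obtained by other means in \cite{ALMP,HLV}.

Section 2 computes the harmonic forms of a flat limit. Section 3 deduces the Fredholm theory from a priori estimates, which are proved in $L^2$ and without weights. The passage from the cone metric to the smooth one rests on the identity of Donaldson and Sullivan \cite{DS}, as it does in \cite{KM1,G}, but we use that identity in the method of continuity. The passage from $L^2$ to $L^p$ is a general fact of interpolation theory due to Shneiberg, recalled in the appendix. Transversality is the argument of Freed and Uhlenbeck \cite{FU,DK}.

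The statement in \cite{G} needs one correction. It is made for all irreducible connections, whereas the transversality argument invoked there does not apply to flat or twisted reducible ones. These are the usual exceptions in gauge theory \cite{KM1,KM2}, and they are the only ones we make. The paper ends with examples showing that the statement is false if either kind is kept.

\section{Four-dimensional Theory.}

We first fix the notation, which is that of \cite{KM1,G} with minor changes. We then prove the Hardy inequality and its one consequence.

\subsection{Set-up.}

Let $(W,g)$ be a connected oriented Riemannian four-manifold with product ends $M_j\times\R^+$, $1\le j\le n$, where the $M_j$ are homology spheres. Let $\Sigma\subset W$ be an oriented surface with ends $K_j\times\R^+$, the $K_j$ being knots. The axial coordinate is $t$. The compact sets $W_0$ and $W_1$ are obtained by removing $\{t>0\}$ and $\{t>1\}$. On a tubular neighborhood $N$ of $\Sigma$, let $r$ be the distance to $\Sigma$ and $i\eta$ a connection form of the normal circle bundle. All the data of this section are translation-invariant on the ends.

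Let $E$ be an $SU(2)$-bundle with a splitting $E|_N=L\oplus L^{-1}$. Then $\fg|_N=i\R\oplus L^{\otimes2}$, and a $\fg$-valued form $u$ has there a diagonal component $u_D$ and an off-diagonal component $u_T$. Fix $\a\in(0,\frac12)$. The background connection $B$ (called $A^\a$ in \cite{G}) is smooth on $\WS$ and preserves the splitting. Near $\Sigma$,
\[
B=A^0+i\diag(\a,-\a)\,\eta,
\]
with $A^0$ smooth. On the $j$-th end, $B$ is pulled back from a flat connection $A_j$ in \emph{nice form}. This means that $A_j=i\diag(1,-1)(\a\eta+\beta_j\,dy)$ near $K_j$, where $y$ is a coordinate along the knot. Thus $F_B$ is bounded and supported in $W_0$.

Let $\tL^p_k$ be the space of forms with $\nabla_B^ju\in L^p(\WS)$ for $j\le k$. Let $\mu_r$ be a normal circle of small radius $r$. On off-diagonal tensors, parallel transport around $\mu_r$ is close to the scalar $e^{-4\pi i\a}\neq1$. Hence $\sup_{\mu_r}|u_T|\le C\int_{\mu_r}|\nabla_Bu_T|$, and
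\begin{equation}\label{circle}
\int_{\mu_r}|u_T/r|^p\le C\int_{\mu_r}|\nabla_Bu_T|^p .
\end{equation}
This gives the description of \cite[proposition 3.7]{KM1}: over $N$, the condition $u\in\tL^p_k$ means that $u_D\in L^p_k(N)$ and $r^{j-k}\nabla^ju_T\in L^p$ for $j\le k$.

A \emph{test form} is a smooth compactly supported form on $W$ whose off-diagonal component vanishes near $\Sigma$. Cutting off $u_T$ shows that test forms are dense in $\tL^p_k$, which justifies our integrations by parts. Weak derivatives are taken against test forms. The Sobolev and Rellich theorems apply as usual. In particular $\tL^p_1\subset L^{2p}$ and $\tL^p_2\subset L^\infty$ for $p>2$.

Let $\check g$ be a metric on $\WS$ which agrees with $g$ outside a smaller tubular neighborhood and which, near $\Sigma$, is
\begin{equation}\label{cone}
\check g=g_\Sigma+dr^2+c^2r^2\eta^2,\qquad 0<c<\min(\a,\tfrac12-\a).
\end{equation}
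(In \cite{G}, $c=\a/\kappa$ with $\kappa$ large.) It is uniformly equivalent to $g$. The \emph{mixed metric} uses $\check g$ for off-diagonal components and $g$ otherwise. Its Hodge star, its covariant derivative coupled to $B$, and its $L^2$-norm are written $\tst$, $\tilde\nabla$ and $\|\cdot\|$. The difference $\tilde\nabla-\nabla_B$ is $O(1/r)$ and acts only on $u_T$. So $\tst$ preserves $\tL^p_1$, and the operator
\[
\cD=d_B+d_B^{\tst}:\tL^p_1\to L^p,
\]
acting on forms of all degrees, is bounded. Here $d_B^{\tst}$ is the formal adjoint of $d_B$ in the mixed metric.

\subsection{The domain of the Hodge--de Rham operator.}

\begin{lemma}\label{hardy}
There are $\lambda>1$ and $r_0>0$ such that, for $u\in\tL^2_1$,
\[
\lambda\,\|u_T/r\|_{L^2(r<r_0)}\le\|\tilde\nabla u\|\le\|\cD u\|+C\|u\|.
\]
\end{lemma}

\begin{proof}
Use the orthonormal coframe of $\check g$ given by forms $\omega^1,\omega^2$ from $\Sigma$, together with $\omega^3=dr$ and $\omega^4=cr\eta$. The $d\omega^i$ are bounded, except for the term $r^{-1}\omega^3\wedge\omega^4$ in $d\omega^4$. So if $v$ is the unit tangent of $\mu_r$, then in this coframe
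\[
\tilde\nabla_v=\partial^B_v+r^{-1}J+O(1).
\]
Here $\partial^B_v$ differentiates the coefficients, which are sections of $L^{\otimes2}$. The operator $J$ is the infinitesimal rotation of the $(\omega^3,\omega^4)$-plane, and has norm $1$ on forms. The circle has length $2\pi cr$ and holonomy $\exp(-4\pi i\a+O(r^2))$. By Fourier series,
\[
\|\tilde\nabla_vu_T\|_{L^2(\mu_r)}\ge\Bigl(\frac{\min(2\a,1-2\a)}{c}-1-O(r)\Bigr)\|u_T/r\|_{L^2(\mu_r)} .
\]
By \eqref{cone}, the factor has a limit larger than $1$ as $r\to0$. Squaring and integrating over the circles gives the first inequality.

The second follows from the Weitzenb\"ock formula $\cD^2=\tilde\nabla^*\tilde\nabla+R$, once $R$ is bounded. Only the curvature of $\check g$ is in question. Locally $c\eta=d\theta+\omega$, with $\omega$ a form on $\Sigma$. In the coordinates $x_1+ix_2=re^{i\theta}$,
\[
\check g=g_\Sigma+dx_1^2+dx_2^2+2(x_1dx_2-x_2dx_1)\,\omega+r^2\omega\otimes\omega .
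\]
This expression is smooth at $r=0$, so the curvature is bounded.
\end{proof}

\begin{prop}\label{domain}
If $u\in L^2$ and $\cD u\in L^2$ weakly, then $u\in\tL^2_1$ and
\[
\|u\|_{\tL^2_1}\le C\bigl(\|\cD u\|+\|u\|\bigr).
\]
\end{prop}

\begin{proof}
For $u\in\tL^2_1$, the estimate follows from lemma \ref{hardy}. Cut-off functions of $t$ therefore reduce us to forms of compact support. Ordinary elliptic regularity applies away from $\Sigma$, and to $u_D$. So assume that $u=u_T$ is supported in $\{r<r_0\}$.

For $\e,\sigma>0$, put $\psi=\min(1,r/\e)$ and $\psi_\sigma=\max(\psi-\sigma,0)$. Then $|d\psi_\sigma|\le\psi/r$. The form $\psi_\sigma u$ vanishes near $\Sigma$, so it lies in $\tL^2_1$. Since $|[\cD,f]u|=|df|\,|u|$ for any function $f$, lemma \ref{hardy} gives
\[
\lambda\|\psi_\sigma u/r\|\le\|\cD(\psi_\sigma u)\|+C\|u\|\le\|\psi u/r\|+\|\cD u\|+C\|u\|.
\]
The term $\|\psi u/r\|$ is finite because $\psi/r\le1/\e$. Letting $\sigma\to0$, we get
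\[
(\lambda-1)\|\psi u/r\|\le\|\cD u\|+C\|u\|.
\]
It follows that $\|\cD(\psi_\sigma u)\|$, and hence $\|\psi_\sigma u\|_{\tL^2_1}$, is bounded independently of $\e$ and $\sigma$. Thus $u\in\tL^2_1$.
\end{proof}

\section{Three-dimensional Theory.}

This section determines the harmonic forms on a cross-section of an end. Let $A$ be a flat connection in nice form on $(M,K)$. The definitions and proofs of section 1 apply to it with one tangential coordinate fewer. We write $\cD_M$ for the resulting operator, $\mu$ for the meridian, and
\[
\cH'_A=\{b\in\tL^p_1(\Lambda^1)\mid d_Ab=0\}\,/\,d_A\tL^p_2(\Lambda^0).
\]
As in \cite{G}, $A$ is \emph{isolated} if $\cH'_A=0$. The next proposition shows that this does not depend on $p$.

\begin{prop}\label{top}
For every $p\ge2$,
\[
\cH'_A\cong\ker\bigl(H^1(M\setminus K;\ad A)\to H^1(\mu;\ad A)\bigr).
\]
\end{prop}

\begin{proof}
Let $N$ be a solid torus around $K$ on which $A$ is in nice form. The local system $L^{\otimes2}$ is non-trivial on $\mu$, so it has no cohomology on $\mu$ or on $N\setminus K$. If $b\in\tL^p_1$ is closed, then $b_D$ is closed on all of $N$. Hence $b_D=b_0\,dy+d\zeta$, with $b_0$ constant and $\zeta\in L^p_2(N)$. So the class of $b$ vanishes on $\mu$.

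Suppose that $b=d_A\xi$ on $M\setminus K$. Then $b_0=0$ and $\xi_D-\zeta$ is constant. Also $\xi_T/r^2\in L^p$ by \eqref{circle}, since $b_T/r\in L^p$. Thus $\xi\in\tL^p_2$, which proves injectivity.

A class which vanishes on $\mu$ has a smooth representative equal to $b_0\,dy+d_A\xi$ on $N\setminus K$, with $b_0$ constant and diagonal. Subtracting $d_A(\chi\xi)$, for a cut-off $\chi$ equal to $1$ near $K$, leaves a test form. This proves surjectivity.
\end{proof}

If $A$ is irreducible, $\ad A$ has no parallel section other than $0$. If $A$ is abelian, the parallel sections are the multiples of one section $e$, which is diagonal near $K$. We take $\|e\|=1$.

\begin{cor}\label{gap}
Let $A$ be isolated. Then $\ker\cD_M$ is zero if $A$ is irreducible, and is spanned by $e$ and $\tst e$ if $A$ is abelian. There is $\nu>0$ with $\|\cD_Mu\|\ge\nu\|u\|$ for $u\perp\ker\cD_M$.
\end{cor}

\begin{proof}
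Proposition \ref{domain} and Rellich's theorem give $\nu$. Since $A$ is flat, the kernel consists of the forms which are closed and co-closed. Such a $1$-form is $d_A\xi$ with $\xi\in\tL^2_2$, so it is orthogonal to itself. Degrees $2$ and $3$ follow from degrees $1$ and $0$ by applying $\tst$.
\end{proof}

\section{Moduli Spaces on Manifolds with Cylindrical Ends.}

From now on the limits $A_j$ are isolated, and $m$ is the number of abelian ones. After defining the moduli space, we prove the estimates for the linear operators, and then the theorem. The last subsection contains two by-products which the proof does not use.

\subsection{Set-up.}

Let $\tau_j$ be a smooth function equal to $t$ on the $j$-th end and to $0$ on the others. Put $w=\exp\sum\de_j\tau_j$ and $\tL^p_{k,\de}=w^{-1}\tL^p_k$. We always assume that $\de_j\ge0$, and that $\de_j>0$ when $A_j$ is abelian. For $p>2$, the connections and gauge transformations are
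\[
\cA=B+\tL^p_{1,\de}(\Lambda^1),\qquad
\cG=\{\gamma\in\operatorname{Aut}E\mid\nabla_B\gamma\in\tL^p_{1,\de}\}.
\]
As in the non-singular theory \cite{Fl}, the condition on $\gamma$ says that on the $j$-th end it differs from an element of the stabilizer $\Gamma_j$ of $A_j$ by a section in $\tL^p_{2,\de}$.\footnote{The Poincar\'e inequality on each slice controls $\gamma$ minus its parallel part. If $\de_j>0$, integration in $t$ shows that the parallel part converges at the required rate. If $\de_j=0$, the trace-free part of $\gamma$ has no parallel part, and it determines the trace up to sign.} So $\cG$ is a Banach Lie group acting smoothly on $\cA$, with Lie algebra $\tL^p_{2,\de}(\Lambda^0)\oplus\R^m$. Let $\cA^*$ be the open set of irreducible connections.

Fix a non-empty precompact open set $U$ of $\WS$. Let $\cR$ be the space of smooth metrics equal to $g$ outside $U$, with the $C^\infty$ topology. For $h\in\cR$, put
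\[
\cM^*(h)=\{A\in\cA^*\mid F_A^{+_h}=0\}/\cG .
\]
Call $A$ \emph{twisted reducible} if it preserves a real line subbundle of $\fg$ over $\WS$. Let $\cM^{**}(h)$ be what remains of $\cM^*(h)$ when the flat and twisted reducible connections are removed. If $H^1(\WS;\Z/2)=0$, only flat connections are removed.

Let $d_A^\dagger=w^{-2}d_A^{\tst}w^2$ be the adjoint of $d_A$ in the weighted mixed metric. The operator of \cite{G} is
\[
D_A^\de=d_A^\dagger+d_A^+:\tL^p_{1,\de}(\Lambda^1)\to\tL^p_{0,\de}(\Lambda^0\oplus\Lambda^+),
\]
where $+$ refers to the smooth metric $g$. Changing $w$ on a compact set changes $D_A^\de$ by a compact operator.

\subsection{The estimates.}

For $0\le s\le1$, form the mixed metric with $(1-s)\check g+sg$ in place of $\check g$. Let $\pi_s$ be its projection onto self-dual forms, so that $\pi_1$ is the projection of $g$. The wedge product is positive on the image of $\pi_s$, whence $|\pi_0\phi|^2\ge\frac12|\phi|^2$ there. So $\pi_0$ identifies this image with its own, with uniform bounds. We compare the self-dual forms of the metrics in $\cR$ in the same way.

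Conjugating by $w$, we work on unweighted spaces, with the operators
\begin{align*}
P_sa&=\bigl(w^{-1}d_B^{\tst}(wa),\ \pi_0\pi_s\,w\,d_B(w^{-1}a)\bigr),\\
P_0^*(\xi,\phi)&=w\,d_B(w^{-1}\xi)+w^{-1}d_B^{\tst}(w\phi),\\
\Box\,\xi&=w\,d_B^\dagger d_B(w^{-1}\xi).
\end{align*}
Thus $P_1$ is equivalent to $D_B^\de$, and $P_0^*$ is the formal adjoint of $P_0$. Let $S$ be any one of these operators and $k$ its order. Let $S^\circ$ be the same operator with $w=1$. Then $S-S^\circ:\tL^p_{k-1}\to L^p$ has norm $O(|\de|)$.

We identify the pair $(\xi,\phi)$, where $\phi=\tst\phi$, with the even form $u=\xi+\phi-\tst\xi$. Since $d_B^{\tst}=-\tst d_B\tst$, we have, also in the weak sense,
\begin{equation}\label{even}
\cD u=(1+\tst)(d_B\xi+d_B^{\tst}\phi).
\end{equation}

Finally we define a projection $\Pi$, bounded on every $L^p$. Over $W_1$ it is the identity. For $t>1$, write $u=u'+dt\wedge u''$, and project $u'$ and $u''$ orthogonally onto $\ker\cD_M$ in each slice. Let $\chi(t)$ be a cut-off rising from $0$ near $t=0$ to $1$ at $t=1$.

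\begin{lemma}\label{ends}
For $u\in\tL^2_1$ we have $\|u\|_{\tL^2_1}\le C(\|\cD u\|+\|\Pi u\|)$.
\end{lemma}

\begin{proof}
On the ends $\cD^2=-\partial_t^2+\cD_M^2$. So corollary \ref{gap} gives
\[
\nu\|u-\Pi u\|\le\|\cD(\chi u)\|\le\|\cD u\|+C\|\Pi u\|.
\]
Insert this in proposition \ref{domain}.
\end{proof}

\begin{lemma}\label{L2}
For $u\in\tL^2_k$ we have $\|u\|_{\tL^2_k}\le C(\|S^\circ u\|+\|\Pi u\|)$, uniformly in $s$.
\end{lemma}

\begin{proof}
For a $1$-form $a$, Stokes' theorem gives, with norms taken in the $s$-th mixed metric,
\[
\|\pi_sd_Ba\|_s^2-\|(1-\pi_s)d_Ba\|_s^2=\int\langle d_Ba\wedge d_Ba\rangle=\int\langle a\wedge[F_B\wedge a]\rangle .
\]
The last term is $O(\|\Pi a\|^2)$, and the metrics are uniformly equivalent. Hence $\|\cD a\|\le C(\|P_s^\circ a\|+\|\Pi a\|)$, and lemma \ref{ends} settles the case of $P_s$. With \eqref{even}, it also settles the case of $P_0^*$.

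For $\Box$, we apply proposition \ref{domain} to $d_B\xi$, using
\begin{equation}\label{second}
\cD(d_B\xi)=\Box^\circ\xi+[F_B,\xi].
\end{equation}
This gives $\|\xi\|_{\tL^2_2}\le C(\|\Box^\circ\xi\|+\|\xi\|_{\tL^2_1})$. The last term is controlled by lemma \ref{ends}, since $\|\cD\xi\|^2\le\|\Box^\circ\xi\|\,\|\xi\|$.
\end{proof}

\begin{prop}\label{semi}
There are $p_0>2$ and $\de_0>0$ such that, for $2\le p\le p_0$ and $|\de|\le\de_0$,
\begin{equation}\label{main}
\|u\|_{\tL^p_k}\le C_\de\bigl(\|Su\|_{L^p}+\|u\|_{\tL^p_{k-1}(W_1)}\bigr).
\end{equation}
For $S=P_0^*$ we need, and assert, this only when $p=2$.
\end{prop}

\begin{proof}
Apply proposition \ref{shn}(i) to the operator $(S^\circ,\Pi)$. It shows that lemma \ref{L2} holds in $L^p$ for $p$ near $2$, with a uniform constant. For $|\de|$ small, we may then replace $S^\circ$ by $S$. It remains to bound $\Pi u$ for $t>1$.

By corollary \ref{gap}, $\Pi u$ vanishes there if $A_j$ is irreducible. If $A_j$ is abelian, it is determined by one function $f(t)$: the coefficient of $e\,dt$ in $a$, or of $e$ in $\xi$. Since $e$ is parallel, integration by parts on each slice shows that the coefficient of $e$ or $e\,dt$ in $Su$ is
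\[
-f'-\de_jf,\qquad f'-\de_jf,\qquad -f''+\de_j^2f
\]
in the three cases. As $\de_j>0$, each of these operators is inverted on $L^p(\R)$ by convolution with an integrable function. Applying this to $\chi f$ bounds $\|f\|_{L^p(1,\infty)}$ by the right-hand side of \eqref{main}.
\end{proof}

\begin{prop}\label{fred}
After decreasing $p_0$, the operators $P_s$ and $\Box$ are Fredholm for $2\le p\le p_0$ and $|\de|\le\de_0$. Their indices do not depend on $s$, $p$ or $\de$, and $\ind\Box=0$.
\end{prop}

\begin{proof}
By \eqref{main} and Rellich's theorem, $S$ has finite-dimensional kernel and closed range. The index of such operators, with the value $-\infty$ allowed, is locally constant in the norm topology \cite[IV.5.17]{Ka}. The parameters $(s,\de)$ range over a convex set, so we may take $s=0$ and fix one value of $\de$. By proposition \ref{shn}(ii), we may then take $p=2$.

An element $u\in L^2$ orthogonal to the range of $P_0$ solves $P_0^*u=0$ weakly. By \eqref{even}, $\cD u\in L^2$. So $u\in\tL^2_1$ by proposition \ref{domain}, and $u$ belongs to the finite-dimensional kernel of $P_0^*$. Thus $P_0$ is Fredholm.

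By \eqref{main}, the quadratic form $\|P_0^*(\xi,0)\|^2+\|\xi\|^2_{L^2(W_1)}$ is coercive on $\tL^2_1$. Hence for each $\zeta\in L^2$, the equation $(\Box+\mathbf 1_{W_1})\xi=\zeta$ has a unique weak solution $\xi\in\tL^2_1$. By \eqref{second} and proposition \ref{domain}, $\xi\in\tL^2_2$. So $\Box$ differs from an isomorphism by a compact operator.
\end{proof}

\subsection{Global theory.}

Let $2<p\le p_0$ and $|\de|\le\de_0$. We now pass from $B$ and $g$ to arbitrary $A\in\cA$ and $h\in\cR$.

\begin{prop}\label{general}
The operator $d_A^\dagger+d_A^{+_h}$ is Fredholm, with the same index as $D_B^\de$. If $A$ is irreducible, then $d_A^\dagger d_A:\tL^p_{2,\de}\to\tL^p_{0,\de}$ is an isomorphism, and so
\[
\tL^p_{1,\de}(\Lambda^1)=d_A\tL^p_{2,\de}(\Lambda^0)\oplus\ker d_A^\dagger .
\]
\end{prop}

\begin{proof}
The operator $d_B^\dagger+d_B^{+_h}$ is elliptic on $\WS$, because a decomposable $2$-form with no self-dual part is zero. Split a form with a cut-off function, and use the interior elliptic estimate near $\overline U$ and \eqref{main} elsewhere. This gives \eqref{main} for the new operator, with a larger compact set in place of $W_1$. So the index is constant along the segment from $g$ to $h$.

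Write $A=B+a$. By the Sobolev inclusions, the terms containing $a$ define operators $\tL^p_{2,\de}\to\tL^p_{1,\de}$ and $\tL^p_{1,\de}\to\tL^p_{0,\de}$ of norm $O(\|a\|_{\tL^p_{1,\de}})$. They are compact when $a$ is a test form, and hence for every $a$. This proves the first statement, and shows that $d_A^\dagger d_A$ is Fredholm of index $0$.

Let the same operator $d_A^\dagger d_A$ act on the spaces of weight $\de'=\de+(\e,\dots,\e)$. For small $\e>0$, it still has index $0$. Now $\tL^p_{2,\de'}\subset\tL^2_{2,\de}$, so we may integrate by parts. An element of the kernel is therefore parallel, and it vanishes if $A$ is irreducible. So the operator is onto for the weight $\de'$. For the weight $\de$, its range is closed and contains the dense subspace $\tL^p_{0,\de'}$. It is thus onto, and of index $0$.
\end{proof}

\begin{cor}\label{slice}
The quotient $\cA^*/\cG$ is a Hausdorff Banach manifold. At a point of $\cM^*(h)$, the linearization of $F_A^{+_h}$ on this manifold is Fredholm of index $\ind D_B^\de-m$.
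\end{cor}

\begin{proof}
The action is proper. Indeed, suppose that $B+a_i$ and $B+a_i'=\gamma_i^*(B+a_i)$ both converge. We have
\[
\nabla_B\gamma_i=\gamma_ia_i'-a_i\gamma_i ,
\]
and the $\gamma_i$ are bounded. By Rellich's theorem, a subsequence converges almost everywhere. The right-hand side then converges in $\tL^p_{0,\de}\cap\tL^{2p}_{0,\de}$, by dominated convergence. Differentiating the equation shows that it converges in $\tL^p_{1,\de}$.

The tangent space to the orbit of $A\in\cA^*$ contains $d_A\tL^p_{2,\de}$ with codimension $m$. So it is closed and complemented. A free proper smooth action with this property has a Hausdorff quotient manifold \cite[III.1.5, proposition 10]{Bo}, and this applies to $\cG/\pm1$. Since $d_A^\dagger$ is onto, $d_A^{+_h}$ has index $\ind D_B^\de$ on $\ker d_A^\dagger$. Dividing by the $m$ remaining directions of the orbit lowers the index by $m$.
\end{proof}

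The next lemma takes place on the connected manifold $\WS$, and uses three classical facts about non-singular connections.
\begin{enumerate}
\item An ASD connection of class $L^p_1$, $p>2$, is smooth in suitable local gauges \cite{FU,DK}.
\item A form with $d_A\psi=d_A^*\psi=0$ which vanishes on a non-empty open set vanishes identically \cite{Ar}.
\item On a connected four-manifold, an ASD connection which is reducible over a non-empty open set is flat or twisted reducible (\cite[lemma 2]{Fr}, after \cite[lemma 4.3.21]{DK}).
\end{enumerate}
We regard a $\fg$-valued $2$-form as a linear map into $\fg$, so that it has a rank and an image at each point.

\begin{lemma}\label{vary}
The set $\cM^{**}(h)$ is open in $\cM^*(h)$. At each of its points, the variations of $F_A^{+_h}$ with respect to $h$ span the cokernel of $d_A^{+_h}$.
\end{lemma}

\begin{proof}
Let $A$ be ASD. Suppose that a $d_A$-closed form $\psi$, self-dual or anti-self-dual, has rank one on a ball. Write $\psi=\omega\otimes\sigma$ there, with $|\sigma|=1$. The part of $d_A\psi=0$ orthogonal to $\sigma$ is $\omega\wedge d_A\sigma=0$. As $\omega$ is non-degenerate, $d_A\sigma=0$. By (3), $A$ is then flat or twisted reducible. Taking $\psi=F_A$, we see that $[A]\in\cM^{**}(h)$ exactly when $F_A$ has rank at least two somewhere. This is an open condition.

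Let $[A]\in\cM^{**}(h)$. If the second statement fails, some self-dual form $\phi\ne0$ annihilates both the variations and the range of $d_A^{+_h}$. In particular $d_A\phi=0$. A variation of $h$ tilts $\Lambda^-$ by a map $\rho:\Lambda^-\to\Lambda^+$, and changes $F_A^+$ by $-\rho(F_A)$. Every smooth $\rho$ with compact support in $U$ occurs. Hence $F_A$ and $\phi$ have orthogonal images at each point of $U$. By (2), both are non-zero on a dense open set. Since $\fg$ has rank three, one of them has rank one on some ball. This contradicts the first paragraph.
\end{proof}

\begin{thm}\label{theorem}
Let $\a\in(0,\frac12)$, and let the limits $A_j$ be isolated, $m$ of them being abelian. Let $2<p\le p_0$ and $|\de|\le\de_0$, and let $U$ be a non-empty precompact open set of $\WS$. For a residual set of metrics $h\in\cR$, the moduli space $\cM^{**}(h)$ is cut out transversely, and is a smooth manifold of finite dimension
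\[
\ind D_B^\de-m .
\]
This number does not depend on $p$ or $\de$.
\end{thm}

\begin{proof}
By corollary \ref{slice}, proposition \ref{fred} and the implicit function theorem, only transversality remains to be proved. In a chart of $\cA^*/\cG$, write the equation as $\Phi(h,x)=0$. Consider a solution $(h_0,x_0)$ with $x_0\in\cM^{**}(h_0)$. By lemma \ref{vary}, there is a finite-dimensional space $V$ of variations of the metric such that the derivative of $\Phi$ along $V$ and $x$ is onto. This remains true on a small closed neighborhood $O$ of $(h_0,x_0)$.

Let $Y$ be the set of metrics $h$ for which $O$ contains a solution $(h,x)$ where $\partial_x\Phi$ is not onto. Sard's theorem, applied over each affine space $h+V$, shows that $Y$ has no interior.

Let $\kappa$ be a projection onto the finite-dimensional kernel of $\partial_x\Phi(h_0,x_0)$. If $O$ is small, the mean value inequality gives
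\[
\|x-x'\|\le C\bigl(\|h-h'\|_{C^0}+\|\kappa(x-x')\|\bigr)
\]
for any two solutions in $O$. So these solutions project properly to $\cR$, and $Y$ is closed. All our spaces are second countable, so countably many sets $O$ cover the solutions in question. The complement of the union of the corresponding sets $Y$ is residual.
\end{proof}

By corollary \ref{slice}, the same dimension formula holds near any other point of $\cM^*(h)$ where $d_A^{+_h}$ is onto.

\subsection{Two index formulae.}

The same estimates give theorems 3.19 and 2.11 of \cite{G}. The linear theory did not use the connectedness of $W$, which we now drop.

\begin{prop}\label{glue}
Let $(W^\sharp,B^\sharp)$ be obtained by gluing two oppositely oriented ends with the same limit $A$, of stabilizer $\Gamma$. Then $\ind D^\de_{B^\sharp}=\ind D^\de_B-\dim\Gamma$.
\end{prop}

\begin{proof}
We use the standard proof of excision (cf.\ \cite{Bu}). Take $w=1$ on a collar in each of the two ends. Cutting along the collars and regluing crosswise gives $W^\sharp\sqcup(M\times\R)$. Over the collars, a section is a pair $(u_1,u_2)$. Rotate this pair through an angle which goes from $0$ to $\pi/2$ across the collar, and change the sign on one half-cylinder. This identifies the function spaces, and intertwines the operators up to a compact term.

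It remains to compute $\ind P_0$ on $M\times\R$, with $p=2$ and $w$ growing slowly at both ends. Both $P_0$ and $P_0^*$ commute with the slice-wise projection onto $\ker\cD_M$. On the complement they are injective, by the proofs of lemmas \ref{ends} and \ref{L2} with $F_B=0$. When $A$ is abelian there remains the operator $f\mapsto-w^{-1}(wf)'$. Its kernel is spanned by $w^{-1}$, and its adjoint is injective. So the index is $\dim\Gamma$.
\end{proof}

The change of gauge formula and the $\Z/4$ grading are derived in \cite{G} from this proposition and the index formula of \cite{KM1} for closed manifolds. We have nothing to change in that derivation.

\begin{prop}
Let $A$ be a flat singular connection on $(M,K)$, let $H^0=H^0(M\setminus K;\ad A)$, and let $p>2$ be close to $2$. For $\star=*$ and for $\star=\tst$, the complex
\[
\tL^p_2(\Lambda^0)\xrightarrow{(d_A,0)}\tL^p_1(\Lambda^1\oplus\Lambda^0)\xrightarrow{\star d_A+d_A}L^p(\Lambda^1)
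\]
has homology groups isomorphic to $H^0$, $\cH'_A\oplus H^0$ and $\cH'_A$.
\end{prop}

\begin{proof}
The forms $\star d_Ab$ and $d_Af$ are orthogonal in the metric defining $\star$. This gives the first two groups. For the third, we need the Euler characteristic to vanish. It suffices that $d_A^{\tst}d_A$ and
\[
Q(b,f)=(\star d_Ab+d_Af,\ d_A^{\tst}b)
\]
both be Fredholm of index $0$. Up to compact terms we may take $A$ in nice form, and by proposition \ref{shn}(ii) we may take $p=2$. The Laplacian is treated as in proposition \ref{fred}. By orthogonality, $\|Q(b,f)\|$ is comparable to $\|\cD_M(b-\tst f)\|$ for each metric of the path from $\tst$ to $*$. So $\ind Q$ is constant along the path. For $\star=\tst$, the operator $Q$ is self-adjoint by proposition \ref{domain}.
\end{proof}

\section*{Loose ends.}

It remains to show that $\cM^{**}$ cannot be replaced by $\cM^*$ in theorem \ref{theorem}. In both examples below, $\cM^*(h)$ is non-empty for every $h$, although $\ind D_B^\de-m<0$. Connected sums of four-manifolds are taken away from $\Sigma$. Indices are computed by excision, as in proposition \ref{glue}.

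\emph{Flat connections.} The trefoil carries an isolated irreducible flat connection for $\a=\frac14$ \cite{Kl}. Its pull-back to $S^3\times\R$ has index $0$. It extends as a flat connection to $(S^3\times\R)\#\mathbb{CP}^2$, where its index is $-3$. It is ASD for every metric.

\emph{Twisted reducible connections.} Take
\[
W=(S^3\times\R)\#(S^1\times S^3)\#\overline{\mathbb{CP}}{}^2 ,
\]
and let $\Sigma$ be the cylinder on the unknot with some trivial handles added. Let $B$ be flat and diagonal on the first summand. On the second, let it be flat with off-diagonal holonomy. On the third, let it be a diagonal connection on $\mathcal O(1)\oplus\mathcal O(-1)$. Then $B$ preserves a non-trivial real line bundle $\ell\subset\fg$, and $F_B$ is a closed $\ell$-valued form which is not exact.

The intersection form with coefficients in $\ell$ is negative definite. So the ordinary operator $d^+$ on $\ell$-valued forms is onto for small positive weights \cite{APS,LM}. For every metric, some $\ell$-valued form $a$ therefore makes $B+a$ ASD. This connection is neither flat nor reducible. By the index formula of \cite{KM1}, each handle lowers the index by $2$, so the index is negative when there are enough handles.

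\appendix
\section{Changing the Exponent.}

We use the following theorem of Shneiberg \cite{Sh}; see also \cite[section 2]{KaM}, and \cite[theorem 1.3.25]{Eg} for the constants. Let $S$ be a bounded map between two couples of Banach spaces, and let $X_\theta,Y_\theta$ be their complex interpolation spaces. Suppose that $\|Sx\|\ge c\|x\|$ at $\theta=\frac12$, with $c>0$. Then $\|Sx\|\ge\frac c5\|x\|$ for $\theta$ in an interval around $\frac12$ which depends only on $c$ and on the bounds for $S$. If $S$ is invertible at $\theta=\frac12$, it is invertible for all nearby $\theta$.

\begin{prop}\label{shn}
Let $S$ be a linear operator which is bounded from $\tL^p_k$ to the $L^p$ sections of a vector bundle for all $p\in[\frac43,4]$.
\begin{enumerate}
\item[(i)] If $S$ is bounded below for $p=2$, it is uniformly bounded below for $p$ near $2$. The interval and the constant depend on $S$ only through its upper and lower bounds.
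\item[(ii)] If $S$ is Fredholm for $p=2$, it is Fredholm with the same index for $p$ near $2$.
\end{enumerate}
\end{prop}

\begin{proof}
We first check that, for fixed $k$, the complexified spaces $\tL^p_k$ form a complex interpolation scale. Let $d$ be the dimension of the manifold. For the off-diagonal component near $\Sigma$, take a cover by balls whose radii $\rho_i$ are a small fixed fraction of their distance to $\Sigma$. For the rest, take balls of a fixed radius. The covers can be chosen with bounded overlap, and with cut-offs satisfying $\sum\chi_i^2=1$ and $|\nabla^j\chi_i|\le C\rho_i^{-j}$. In local coordinates and trivializations, consider the map
\[
u\mapsto\bigl(\rho_i^{-k}(\chi_iu)(x_i+\rho_i\,\cdot\,)\bigr)_i ,
\]
where the $x_i$ are the centers. It sends $\tL^p_k$ to the space $\ell^p(L^p_k(\R^d))$ in which the index $i$ has mass $\rho_i^d$. A bounded left inverse is obtained by undoing the scaling, multiplying by $\chi_i$ and summing. Neither map depends on $p$. These sequence spaces form an interpolation scale, and so do their retracts \cite[theorems 5.1.2, 6.4.2 and 6.4.5]{BL}, with uniform constants for $p\in[\frac43,4]$. Shneiberg's theorem now gives (i).

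For (ii), choose smooth compactly supported sections $\phi_i$ which form a basis of the cokernel at $p=2$. Choose test forms $\psi_j$ which form a basis of the dual of the kernel. The operator
\[
(u,(c_i))\mapsto\Bigl(Su+\sum c_i\phi_i,\ (\langle u,\psi_j\rangle)_j\Bigr)
\]
is bounded for all $p$ and invertible for $p=2$. It is therefore invertible for $p$ near $2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton Univ. Press, 1982.
\bibitem{ALMP} P. Albin, \'E. Leichtnam, R. Mazzeo and P. Piazza, \emph{The signature package on Witt spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).
\bibitem{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957).
\bibitem{APS} M. Atiyah, V. Patodi and I. Singer, \emph{Spectral asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc. 77 (1975).
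\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces}, Springer, 1976.
\bibitem{Bo} N. Bourbaki, \emph{Lie groups and Lie algebras, chapters 1--3}, Springer, 1989.
\bibitem{Bu} U. Bunke, \emph{A $K$-theoretic relative index theorem and Callias-type Dirac operators}, Math. Ann. 303 (1995).
\bibitem{DK} S. Donaldson and P. Kronheimer, \emph{The geometry of four-manifolds}, Oxford Univ. Press, 1990.
\bibitem{DS} S. Donaldson and D. Sullivan, \emph{Quasiconformal 4-manifolds}, Acta Math. 163 (1989).
\bibitem{Eg} M. Egert, \emph{On Kato's conjecture and mixed boundary conditions}, thesis, TU Darmstadt, 2015.
\bibitem{Fl} A. Floer, \emph{An instanton-invariant for 3-manifolds}, Comm. Math. Phys. 118 (1988).
\bibitem{FU} D. Freed and K. Uhlenbeck, \emph{Instantons and four-manifolds}, Springer, 1984.
\bibitem{Fr} K. Fr\o yshov, \emph{An inequality for the $h$-invariant in instanton Floer theory}, Topology 43 (2004), arXiv:math/0111038.
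\bibitem{G} B. G\'erard, \emph{Singular connections on three-manifolds and manifolds with cylindrical ends}, arXiv:math/9805036.
\bibitem{HLV} L. Hartmann, M. Lesch and B. Vertman, \emph{On the domain of Dirac and Laplace type operators on stratified spaces}, arXiv:1709.01636.
\bibitem{Im} H. Imori, \emph{Instanton knot invariants with rational holonomy parameters and an application for torus knot groups}, arXiv:2108.13998.
\bibitem{KaM} N. Kalton and M. Mitrea, \emph{Stability results on interpolation scales of quasi-Banach spaces and applications}, Trans. Amer. Math. Soc. 350 (1998).
\bibitem{Ka} T. Kato, \emph{Perturbation theory for linear operators}, Springer, 1966.
\bibitem{Kl} E. Klassen, \emph{Representations of knot groups in $SU(2)$}, Trans. Amer. Math. Soc. 326 (1991).
\bibitem{KM1} P. Kronheimer and T. Mrowka, \emph{Gauge theory for embedded surfaces I}, Topology 32 (1993).
\bibitem{KM2} P. Kronheimer and T. Mrowka, \emph{Embedded surfaces and the structure of Donaldson's polynomial invariants}, J. Differential Geom. 41 (1995).
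\bibitem{KM3} P. Kronheimer and T. Mrowka, \emph{Knot homology groups from instantons}, J. Topol. 4 (2011).
\bibitem{LW} A. Laptev and T. Weidl, \emph{Hardy inequalities for magnetic Dirichlet forms}, Oper. Theory Adv. Appl. 108 (1999).
\bibitem{LM} R. Lockhart and R. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa 12 (1985).
\bibitem{Ma} R. Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations 16 (1991).
\bibitem{Sh} I. Ya. Shneiberg, \emph{Spectral properties of linear operators in interpolation families of Banach spaces}, Mat. Issled. 9 (1974).
\end{thebibliography}

\end{document}
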